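\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{\intercal}

\title{Uniacute Spherical Codes Below the Uniform Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_L(d)$ be the largest number of unit vectors in $\RR^d$ with pairwise inner products in $L=[-1,-\beta]\cup\{\alpha\}$. Put $p=\lfloor\alpha/\beta\rfloor+1$ and $\lambda=(1-\alpha)/(\alpha+\beta)$. Lepsveridze, Saatashvili, and Zhao determined when the uniform bound $\limsup N_L(d)/d\le 2p$ is attained, and showed that otherwise it is missed by an absolute constant $c$. The growth rate remained open when the bound is missed and $\alpha/\beta$ is an integer.

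We find this rate, and the order of the second term, for every integer $\alpha/\beta\ge4$. The answer is $2(p-1)d+\Theta(d^{1/2})$ if $\lambda>1$, and $(p-1)d+\Theta(d^{2/3})$ if $\lambda<1$. The first formula can fail for each of $\alpha/\beta=1,2,3$, where we show that the best possible replacements for $2p$ are $10/3$, $5$, and $13/2$. In particular, the optimal constant is $c=2/3$. We also prove the modularity conjecture for these sets $L$ whenever $\alpha/\beta\notin\{1,2\}$.
\end{abstract}

\maketitle

\section{Introduction}

Given $L\subseteq[-1,1)$, a set of unit vectors is a \emph{spherical $L$-code} if any two of them have inner product in $L$. The study of the maximum size $N_L(d)$ of such a code in $\RR^d$ goes back to Delsarte, Goethals, and Seidel \cite{DGS77}. For fixed $L$ and large $d$, the leading term is known in few cases. Jiang, Tidor, Yao, Zhang, and Zhao \cite{JTYZZ21} found it for equiangular lines, $L=\{\pm\alpha\}$. For results on $L=\{-\beta,\alpha\}$, see \cite{JTYZZ23,JP21}.

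This paper is about \emph{uniacute} codes, which allow one acute angle and an interval of obtuse angles. Throughout, $\alpha,\beta\in(0,1)$ and
\[
L=[-1,-\beta]\cup\{\alpha\},\qquad p=\lfloor\alpha/\beta\rfloor+1,\qquad \lambda=\frac{1-\alpha}{\alpha+\beta}.
\]
Asymptotic notation refers to $d\to\infty$, and implied constants may depend on $L$.

Bukh \cite{Buk16} showed that $N_L(d)=O(d)$. Balla, Dr\"axler, Keevash, and Sudakov \cite{BDKS18} then proved the \emph{uniform bound} $\limsup N_L(d)/d\le 2p$. Lepsveridze, Saatashvili, and Zhao \cite{LSZ25} characterized equality. Call $(\alpha,\beta)$ \emph{tight} if
\begin{itemize}
\item $\alpha/\beta=1$ and $\lambda^2\in\ZZ$, or
\item $\alpha/\beta\in\{2,3,\dots\}$ and $\lambda\in\ZZ$, or
\item $\alpha/\beta\notin\ZZ$ and $\lambda\ge1$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.4]{LSZ25}}]\label{thm:LSZ}
If $(\alpha,\beta)$ is tight, then $N_L(d)=2pd+O(1)$. If not, then $\limsup N_L(d)/d\le 2p-c$ for an absolute constant $c>0$.
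\end{theorem}

For pairs that are not tight, they obtained $N_L(d)=pd+o(d)$ when $\alpha/\beta\notin\ZZ$. When $\alpha/\beta\in\ZZ$, they bounded the limit superior by $11/3$ for $p=2$ and by $2p-1/2$ for $p\ge3$ \cite[Theorem 1.12]{LSZ25}. This gives $c=1/3$. They left the rate in these cases as an open problem.

\begin{question}
How fast does $N_L(d)$ grow when $\alpha/\beta\in\ZZ$ and $(\alpha,\beta)$ is not tight?
\end{question}

Our first result answers the question for all but three values of $\alpha/\beta$.

\begin{theorem}[Rate]\label{thm:rate}
Suppose that $\alpha/\beta\ge4$ is an integer and $\lambda\notin\ZZ$. Then
\[
N_L(d)=\begin{cases}
2(p-1)d+\Theta(d^{1/2})&\text{if }\lambda>1,\\
(p-1)d+\Theta(d^{2/3})&\text{if }\lambda<1.
\end{cases}
\]
\end{theorem}

The second terms are positive. Our next result gives the best possible form of the inequality in Theorem~\ref{thm:LSZ} for every $p$. It also shows that each of the ratios $1,2,3$ has to be excluded from Theorem~\ref{thm:rate}.

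\begin{theorem}[Optimal gap]\label{thm:gap}
Fix $p\ge2$. As $(\alpha,\beta)$ ranges over the pairs with $\alpha/\beta=p-1$ that are not tight,
\[
\sup_{(\alpha,\beta)}\ \limsup_{d\to\infty}\frac{N_L(d)}d=
\begin{cases}
10/3&\text{if }p=2,\\
5&\text{if }p=3,\\
13/2&\text{if }p=4,\\
2p-2&\text{if }p\ge5.
\end{cases}
\]
Consequently, Theorem~\ref{thm:LSZ} holds with $c=2/3$ and with no larger constant.
\end{theorem}

\subsection{Methods}
We start from the global structure theorem of \cite{LSZ25}, which splits a code into $p$ parts. A part with substantially more than $d$ vectors has a center, and relative to this center it contains many mutually orthogonal simplices. Antipodal pairs give two vectors per dimension, and larger simplices give at most $3/2$.

The upper bounds in \cite{LSZ25} limit the number of pairs using algebraic conjugates of $\lambda$, an idea that goes back to Neumann's theorem in \cite{LS73}. We show that a linear dependence among the pairs also produces a direction that the other simplices cannot use. The argument needs certain inner products to be integers. It survives entrywise errors $o(d^{-1/2})$, and this accounts for the term $d^{1/2}$.

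The constructions that match our bounds for $p\le4$ mix pairs with triangles. For $p=3,4$, we perturb a configuration with integral inner products inside a subspace of small relative dimension. This makes $\lambda$ irrational at almost no cost.

\subsection{Modularity conjecture}
It is conjectured in \cite[Conjecture 2.6]{LSZ25} that $N_L(d)=N_L^{mod}(d)+o(d)$, where $N_L^{mod}(d)$ is the maximum size of a modular code, as defined in Section~\ref{sec:mod}. The conjecture is stated there also for subsets of our $L$, which we do not consider.

\begin{theorem}\label{thm:mod}
The modularity conjecture holds for $L=[-1,-\beta]\cup\{\alpha\}$, except possibly when $1/5<\alpha=\beta<1/3$, or when $\alpha=2\beta$ and $\lambda>1$ is not an integer.
\end{theorem}

\subsection{Detailed results}
The next theorem collects our bounds for $\alpha/\beta\in\{1,2,3\}$. It also identifies the $O(1)$ term of Theorem~\ref{thm:LSZ}, to within one, when $\alpha/\beta\notin\ZZ$.

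\begin{theorem}\label{thm:detail}\leavevmode
\begin{enumerate}[(a)]
\item If $\alpha=\beta$ and $\lambda^2\notin\ZZ$, then $N_L(d)\le 10d/3+O(1)$. If $\alpha=\beta\le1/5$, then $N_L(d)\ge3d-O(1)$.
\item If $\alpha/\beta\in\{2,3\}$ and $\lambda\notin\ZZ$, then $N_L(d)\le(3p+1)d/2+o(d)$.
\item Let $\lambda<1$. If $\alpha/\beta\in\{1,2\}$, then $N_L(d)=2d+o(d)$. If $\alpha/\beta=3$, then $N_L(d)=3d+\Theta(d^{2/3})$.
\item Let $\alpha/\beta\notin\ZZ$ and $\lambda\ge1$. Write $\theta$ for the fractional part of $\alpha/\beta$, and $\nu=\lambda\theta/(1-\theta)$. For all large $d$,
\[
2p(d-1)+\lceil\nu\rceil-1\le N_L(d)\le 2p(d-1)+\lfloor\nu\rfloor.
\]
\end{enumerate}
\end{theorem}

The two bounds in (d) agree unless $\nu\in\ZZ$. The lower bounds in all these theorems are proved in Sections~\ref{sec:mod} and~\ref{sec:lower}. The upper bounds are prepared in Sections~\ref{sec:structure} and~\ref{sec:rank} and completed in Section~\ref{sec:upper}.

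\subsection{Further directions}
We do not determine the rate for an individual non-tight pair with $\alpha/\beta\in\{1,2,3\}$ and $\lambda>1$. These are now the only open cases for $L=[-1,-\beta]\cup\{\alpha\}$. Our extremal constructions use algebraic $\lambda$. A natural next case is $\alpha=\beta<1/5$ with $\alpha$ transcendental, where our bounds are $3$ and $10/3$.

\section{Modularity}\label{sec:mod}

Following \cite{LSZ25}, a \emph{template} is a positive semidefinite block matrix in which every block is constant, with value $\alpha$ on the diagonal blocks and a value in $[-1,-\beta]$ on each other block. An $L$-code is \emph{modular} if its Gram matrix, suitably ordered, is the sum of a template and a positive semidefinite matrix. For integer $\alpha/\beta$ we work with the second summand.

\begin{definition}
A \emph{$(p,\lambda)$-system} in $\RR^D$ consists of finite sets $U_1,\dots,U_p$ of vectors of squared length $\lambda$ such that
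\begin{enumerate}[(i)]
\item two vectors from the same set have inner product $0$ or at most $-1$;
\item two vectors from different sets have inner product $1$ or at most $0$.
\end{enumerate}
Its \emph{density} is $(|U_1|+\dots+|U_p|)/D$.
\end{definition}

Every $p\ge2$ and $\lambda>0$ arise from a pair with $\alpha=(p-1)\beta$, namely the one with $\beta=1/(p\lambda+p-1)$.

\begin{lemma}\label{lem:system}
Let $\alpha=(p-1)\beta$. If there is a $(p,\lambda)$-system of density $\rho$, then $N_L^{mod}(d)\ge\rho d-O(1)$, with a constant depending on the system.
\end{lemma}

\begin{proof}
Orthogonal copies of the system form a system with $\rho d-O(1)$ vectors in $\RR^{d-p+1}$. Choose $a_1,\dots,a_p\in\RR^{p-1}$ of squared length $\alpha$ with pairwise inner products $-\beta$. The vectors $a_i\oplus\sqrt{\alpha+\beta}\,u$, for $u\in U_i$, form an $L$-code. The first summands supply its template.
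\end{proof}

\begin{example}\label{ex:two}
The sets $U_1=\{\sqrt\lambda\}$ and $U_2=\{-\sqrt\lambda\}$ in $\RR$, with all other sets empty, form a system of density $2$.
\end{example}

\begin{example}[Equilateral triangles]\label{ex:triangles}
Let $\omega=e^{2\pi\ii/3}$ and $\mu_3=\{1,\omega,\omega^2\}$. Put
\[
\mathcal A=\{0\}\cup\{(1+\ii y)\zeta:\ -1/\sqrt3\le y\le1/\sqrt3,\ \zeta\in\mu_3\}.
\]
A nonzero $z$ lies in $\mathcal A$ exactly when one of $\operatorname{Re}z$, $\operatorname{Re}\omega z$, $\operatorname{Re}\omega^2z$ equals $1$ and the other two are nonpositive. Let $\lambda\ge2$. Suppose that each of $B_1,\dots,B_p\subseteq\CC^n$ consists of orthogonal vectors of squared length $\lambda$, and that all Hermitian products between different $B_i$ lie in $\mathcal A$. Then the sets $\mu_3B_i$ form a $(p,\lambda)$-system in $\RR^{2n}$.
\end{example}

\section{Lower Bound Constructions}\label{sec:lower}

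\subsection{Adding a small part}
If a code has slack in its negative inner products, one can add a small set of vectors with pairwise inner products $\alpha$. This was observed in \cite[Proposition 3.9]{LSZ25}. We need a quantitative version.

\begin{lemma}\label{lem:centers-exist}
Let $q,K\ge1$ be integers and $\gamma>0$. If
\begin{equation}\label{eq:psd}
(q\gamma-\alpha)(\alpha+\gamma)K\le(1-\alpha)(\alpha-(q-1)\gamma),
\end{equation}
then there are $a_0,\dots,a_q\in\RR^{q+1}$ with pairwise inner products $-\gamma$, with $|a_0|^2=\alpha+(1-\alpha)/K$, and with $|a_i|^2=\alpha$ for $i\ge1$.
\end{lemma}

\begin{proof}
The required Gram matrix is $\operatorname{diag}(t_0,\dots,t_q)-\gamma J$, where $J$ is the all-ones matrix, $t_0=\alpha+\gamma+(1-\alpha)/K$, and $t_i=\alpha+\gamma$ for $i\ge1$. By Cauchy--Schwarz it is positive semidefinite if $\gamma\sum 1/t_i\le1$. This rearranges to \eqref{eq:psd}.
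\end{proof}

Let $Y$ be an orthonormal set of size $K$, orthogonal to all the $a_i$, with centroid $\bar y$. Then
\begin{equation}\label{eq:extra}
a_0+\sqrt{1-\alpha}\,(y-\bar y),\qquad y\in Y,
\end{equation}
are unit vectors with pairwise inner products $\alpha$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:detail}(d)]
Let $K=\lceil\nu\rceil-1$ and $q=p$. Since $K<\nu$, inequality \eqref{eq:psd} is strict at $\gamma=\beta$, so it holds for some $\gamma>\beta$. Place the $a_i$ and the vectors \eqref{eq:extra} in $\RR^d$. If $K=0$, we need only $a_1,\dots,a_p$, which exist since $(p-1)\gamma\le\alpha$.

For $1\le i\le p$, independently choose a uniformly random orthonormal basis of $a_i^\perp$, and add $a_i\pm\sqrt{1-\alpha}\,u$ for each basis vector $u$. Inside one such part the inner products are $\alpha$ and $2\alpha-1\le-\beta$. By concentration on the sphere and a union bound, with high probability all inner products between different parts, including the part \eqref{eq:extra}, are $-\gamma+o(1)$.
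\end{proof}

\begin{lemma}\label{lem:extra}
Let $\alpha=(p-1)\beta$. There is $c_0=c_0(L)>0$ such that the following holds for $0<\varepsilon\le c_0$. Let $X_1,\dots,X_{p-1},Y\subseteq\RR^{d-p}$ be orthonormal sets with $1\le|Y|\le c_0/\varepsilon$. If all inner products between different sets among $X_1,\dots,X_{p-1},Y-\bar y$ are at most $\varepsilon$, then
\[
N_L(d)\ge\sum|X_i|+|Y|\qquad\text{and}\qquad N_L^{mod}(d)\ge\sum|X_i|.
\]
If $\lambda\ge1$ and these inner products are at most $\varepsilon$ in absolute value, then $\sum|X_i|$ can be doubled in both bounds.
\end{lemma}

\begin{proof}
For $q=p-1$, $\gamma=\beta+\varepsilon$, and $K=|Y|$, condition \eqref{eq:psd} reads
\[
q\varepsilon(\alpha+\gamma)K\le(1-\alpha)(\beta-(q-1)\varepsilon).
\]
It holds if $c_0$ is small. Put the $a_i$ in the orthogonal complement of $\RR^{d-p}$. Take the vectors \eqref{eq:extra} and the vectors $a_i+\sqrt{1-\alpha}\,x$ for $x\in X_i$. For the last assertion, use $x\in\pm X_i$. Inner products between different parts are at most $-\gamma+\varepsilon=-\beta$. Without the vectors \eqref{eq:extra}, the code is modular.
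\end{proof}

\begin{lemma}\label{lem:flat}
For every $n$, there are $p$ orthonormal bases of $\RR^{2n}$ such that inner products between different bases are at most $\sqrt{2p/n}$ in absolute value.
\end{lemma}

\begin{proof}
For $1\le j\le p$, the vectors $n^{-1/2}(e^{2\pi\ii(jx^2+sx)/n})_{x\in\ZZ/n}$ with $s\in\ZZ/n$ form an orthonormal basis of $\CC^n$. Expanding the square gives
\[
\Bigl|\sum_x e^{2\pi\ii(kx^2+sx)/n}\Bigr|^2\le n\cdot\#\{u\in\ZZ/n:2ku=0\}\le2pn\qquad(0<|k|<p).
\]
Replace each vector $v$ by $v$ and $\ii v$ to obtain real bases.
\end{proof}

\begin{proposition}\label{prop:second}
Let $\alpha=(p-1)\beta$.
\begin{enumerate}[(a)]
\item If $\lambda\ge1$, then $N_L(d)\ge2(p-1)d+\Omega(d^{1/2})$ and $N_L^{mod}(d)\ge2(p-1)d-O(1)$.
\item For every $\lambda$, we have $N_L(d)\ge(p-1)d+\Omega(d^{2/3})$ and $N_L^{mod}(d)\ge(p-1)d-O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
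(a) Take the bases of Lemma~\ref{lem:flat} with $n=\lfloor(d-p)/2\rfloor$. Apply Lemma~\ref{lem:extra} with $\varepsilon=2\sqrt{2p/n}$, letting $Y$ consist of $\lfloor c_0/\varepsilon\rfloor$ vectors of the last basis.

(b) Here only a one-sided bound is needed. Sidel'nikov \cite{Sid71} constructed large codes with inner products at most $O(d^{-2/3})$; see also \cite{Bal23}. We need such codes to be unions of nearly complete orthonormal bases.

Let $\ell>p$ be a prime and $\mathrm N\colon\FF_{\ell^2}\to\FF_\ell$ the norm. For $1\le j\le p$, $y\in\FF_{\ell^2}$, and $s\in\FF_\ell$, define
\[
\Gamma_{jys}=\{(x,\,j\mathrm N(x-y)+s):x\in\FF_{\ell^2}\},\qquad g_{jys}=\ell^{-1}(\mathbf 1_{\Gamma_{jys}}-\ell^{-1}\mathbf 1).
\]
The functions $g_{jys}$ on $\FF_{\ell^2}\times\FF_\ell$ sum to zero on each set $\{x\}\times\FF_\ell$. They therefore lie in a space of dimension $\ell^3-\ell^2$. Their inner products are $\ell^{-2}(|\Gamma\cap\Gamma'|-\ell)$.

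For $j=j'$ and $y=y'$, this equals $\delta_{ss'}-1/\ell$. For $j=j'$ and $y\ne y'$, the intersection is given by a nonconstant affine equation, so the inner product is $0$. For $j\ne j'$, completing the square gives an equation $\mathrm N(x-x_0)=t$. It has $1$ or $\ell+1$ solutions, so the inner product is at most $\ell^{-2}$.

Let $(f_{jy})_y$ be $\ell^2$ vectors from the $j$th basis of Lemma~\ref{lem:flat} in $\RR^{\ell^2+1}$. For each $j$, the $\ell^3$ vectors $g_{jys}\oplus\ell^{-1/2}f_{jy}\in\RR^{\ell^3+1}$ are orthonormal. Inner products between different families are at most $O(\ell^{-2})$. Since $\sum_s g_{jys}=0$, the centroid of the group of $\ell$ vectors with given $j,y$ is $0\oplus\ell^{-1/2}f_{jy}$. Its inner products with the other families are $O(\ell^{-2})$ in absolute value.

L\"u and Xu \cite{LX07} proved that every large odd $n$ is a sum of nine cubes of primes, each prime being $(1+o(1))(n/9)^{1/3}$. Apply this to the odd $n\in\{d-p-9,d-p-10\}$, and take the direct sum of the nine constructions. We obtain $p$ orthonormal sets of size $n$ in $\RR^{d-p}$. Let the first $p-1$ be the $X_i$. Let $Y$ be a union of $\lfloor c_1d^{1/3}\rfloor$ groups from the last set, with $c_1>0$ small. Lemma~\ref{lem:extra} applies with $\varepsilon=O(d^{-2/3})$.
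\end{proof}

\subsection{Two parts}

\begin{proposition}\label{prop:three}
For every $\lambda\ge2$ there is a $(2,\lambda)$-system of density $3$.
\end{proposition}

\begin{proof}
It suffices to find a square matrix $U$ with entries in $\mathcal A$ and $UU^*=\lambda^2I$. Example~\ref{ex:triangles} then applies to the rows of $\sqrt\lambda\,I$ and of $U/\sqrt\lambda$. Tensoring with the Fourier matrix $(\omega^{xy})_{x,y\in\FF_3}$ triples $\lambda^2$, so we may assume $4\le\lambda^2\le12$.

For $k\in\{4,6,7,9\}$ there is a square matrix $W_k$ with entries in $\mu_3\cup\{0\}$ and $W_kW_k^*=kI$. For $k=9$, take the tensor square of the Fourier matrix. For $k=6$, border the circulant matrix with first row $(1,\omega,\omega^2,\omega^2,\omega)$ by ones \cite{But62}. For $k=4,7$, take $(\chi(\det(x,y)))_{x,y}$, where $\chi$ is a cubic character of $\FF_k$ and $x,y$ run through representatives of the projective line.

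The matrices $(1+\ii y)W_k$ cover $\lambda^2\in[k,4k/3]$. This leaves the interval $(16/3,6)$. For $0\le\phi\le\pi/6$, put $z=1+\ii\tan\phi$ and $z'=\omega(1+\ii\tan(\phi-\pi/6))$. Then $z,z'\in\mathcal A$ and $\operatorname{Re}z\overline{z'}=0$. Hence
\[
U=\begin{pmatrix}zW_4&z'I\\ z'I&zW_4^*\end{pmatrix}
\]
satisfies $UU^*=(4|z|^2+|z'|^2)I$. As $\phi$ varies, this scalar moves continuously from $16/3$ to $19/3$.
\end{proof}

\begin{proposition}\label{prop:tenthirds}
Let $m\ge4$ be a power of two. For some $\lambda$ with $\lambda^2\notin\ZZ$, there is a $(2,\lambda)$-system of density $(10m-4)/(3m+1)$.
\end{proposition}

\begin{proof}
Choose $\lambda\in(m,m+1)$ with $\lambda^2=m^2+2+2/(\lambda-1)$. Then $\lambda^2\notin\ZZ$. Put $b=1/(\lambda-1)$ and $a=\sqrt{1-b^2}$. The equation for $\lambda$ gives $\lambda^2=1+m^2/a^2$.

Let $H$ be a Hadamard matrix of order $m$ with an all-ones column, and let $H'$ be $H$ with this column deleted. Set $r=m^2-m$, $S=H\otimes H'$, and $P=I_m\otimes J_m$. The $r$ columns of $S$ are orthogonal, have length $m$, and span $\ker P$. Define
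\[
B=\begin{pmatrix}I_r&S^\tp/a\\ S/a&P-I\end{pmatrix},\qquad B'=P-\lambda I.
\]
On $\RR^r\oplus\ker P$, the matrix $B$ is a direct sum of $r$ copies of $\left(\begin{smallmatrix}1&m/a\\ m/a&-1\end{smallmatrix}\right)$, whose eigenvalues are $\pm\lambda$. Its other $m$ eigenvalues equal $m-1$. The matrix $B'$ has $r$ eigenvalues $-\lambda$ and $m$ eigenvalues $m-\lambda$. Therefore
\[
\begin{pmatrix}\lambda I&B\\ B&\lambda I\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\lambda I&B'\\ B'&\lambda I\end{pmatrix}
\]
are positive semidefinite, of ranks $2r+2m$ and $r+2m$. Realize the first as the Gram matrix of families $(x^1_j),(y^1_k),(x^2_j),(y^2_k)$, where $j\le r$ and $k\le m^2$. Realize the second, in an orthogonal space, by families $(z^1_k),(z^2_k)$. Let $U_i$ consist of all vectors
\[
\pm x^i_j,\qquad z^i_k,\qquad w^i_{k\pm}=\pm ay^i_k-bz^i_k.
\]
In total there are $10m^2-4m$ vectors in dimension $3m^2+m$.

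The nonzero inner products inside $U_i$ are $-\lambda$, $-b\lambda$, and $(2b^2-1)\lambda$. All are at most $-1$. Between $U_1$ and $U_2$, the inner products involving an $x$-vector lie in $\{0,\pm1\}$. The others vanish unless $P_{kk'}=1$, and then they are as follows.
\[
\begin{array}{c|ccc}
&\ang{z,z}&\ang{z,w}&\ang{w,w}\\ \hline
k\ne k'&1&-b&1\text{ or }2b^2-1\\
k=k'&-1/b&1&-b
\end{array}
\]
Every entry is $1$ or negative.
\end{proof}

\subsection{Three and four parts}

\begin{proposition}\label{prop:threefour}
Let $p\in\{3,4\}$ and $\varepsilon>0$. For some $\lambda\notin\ZZ$, there is a $(p,\lambda)$-system of density at least $(3p+1)/2-\varepsilon$.
\end{proposition}

We use a special case of the lifting of Wocjan and Beth \cite{WB05}. Let $W$ be a matrix with $n$ columns, and $j\in\{0,1,2\}$. Write $\mathcal B_j(W)$ for the family of vectors in $\CC^{[n]^3}$ obtained by placing a row of $W$ along an axis-parallel line in direction $j$, with zeros elsewhere. Lines in different directions share at most one point.

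\begin{proof}
Fix a large power of two $m$ and a large integer $k$. A power of three $h$ and a number $0<\kappa\le1/(2m)$ will be chosen in Step 3. For distinct $j,j'\in\{0,1,2\}$, let $\epsilon_{jj'}\in\{\pm1\}$ be congruent to $j-j'$ modulo $3$.

\emph{Step 1: three parts made of triangles.} For each $j$ we form three orthogonal families.
\begin{enumerate}[(i)]
\item The vectors $(\omega^{jx^2+sx})_{x\in\FF_3}$, for $s\in\FF_3$, have squared length $3$. Completing the square shows that products between families $j$ and $j'$ lie in $\epsilon_{jj'}\ii\sqrt3\,\mu_3$.
\item Let $W$ be the tensor power of $(\omega^{xy})_{x,y\in\FF_3}$ of order $h$. The vectors of $\mathcal B_j(W)$ have squared length $h$. Products between different families lie in $\mu_3\cup\{0\}$.
\item Let $H'$ be the $m\times(m-1)$ matrix from the previous proof, so that $H'H'^\tp=mI-J$. To each axis-parallel line $\ell$ of $[m-1]^3$, assign a unit vector $e_\ell\in\CC^{3(m-1)^2}$. We require $\ang{e_\ell,e_{\ell'}}=\ii\epsilon_{jj'}\kappa$ for intersecting lines in distinct directions $j,j'$, and $\ang{e_\ell,e_{\ell'}}=0$ for disjoint lines. Such vectors exist: the prescribed matrix is Hermitian, and it is diagonally dominant because a line meets $2(m-1)$ others. Replace each $g\in\mathcal B_j(H')$ by $g\oplus e_\ell$, where $\ell$ is its line. The resulting vectors are orthogonal, with squared length $m$. Products between families $j$ and $j'$ are $0$ or $\pm1+\ii\epsilon_{jj'}\kappa$.
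\end{enumerate}
Let $B_j$ be the tensor product of these three families. It consists of $3h^3m(m-1)^2$ orthogonal vectors of squared length $3hm$. The nonzero products between different $B_j$ lie in $\sqrt3(\pm\ii-\kappa)\mu_3$. For either sign, the real parts of these three numbers are
\[
-\sqrt3\kappa,\qquad (\sqrt3\kappa-3)/2,\qquad \tau:=(\sqrt3\kappa+3)/2.
\]
Only $\tau$ is positive. After scaling by $\tau^{-1/2}$, Example~\ref{ex:triangles} gives a $(3,\lambda)$-system with
\[
\lambda=\frac{3hm}{\tau}=\frac{2hm}{1+\kappa/\sqrt3}.
\]
It lies in $\CC^{n_1}\oplus\CC^{n_2}$, where $n_1=3h^3(m-1)^3$ and $n_2=3n_1/(m-1)$. The coordinates in $\CC^{n_1}$ belong to $\pm\tau^{-1/2}\mu_3\cup\{0\}$.

\emph{Step 2: real coordinates of equal size.} Let $\Xi$ contain one of $\pm\xi$ for each nonzero $\xi\in\FF_3^k$. Take orthogonal copies of the system indexed by $\Xi$. To each of the first $n_1$ coordinates apply the map
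\[
\CC^\Xi\to\RR^{\FF_3^k},\qquad z\mapsto\sqrt{2/3^k}\,\Bigl(\operatorname{Im}\sum_{\xi\in\Xi}z_\xi\,\omega^{\xi\cdot x}\Bigr)_{x\in\FF_3^k}.
\]
It is a real isometry by orthogonality of characters, since $\xi+\xi'\ne0$ for $\xi,\xi'\in\Xi$. Each vector of the system lies in a single copy. Its $3^kn_1$ new real coordinates therefore belong to $\{0,\pm\sigma\}$, where
\[
\sigma^2=\frac{2}{3^k}\cdot\frac{3}{4\tau}=\frac{\lambda}{2hm3^k}.
\]
The total real dimension is at most $3^k(n_1+n_2)$. Each part has at least $\frac32(3^k-1)n_1$ vectors.

\emph{Step 3: one part made of pairs.} Put
\[
w=\lambda\sigma^2=\frac{2hm}{3^k(1+\kappa/\sqrt3)^2}.
\]
As $\kappa$ varies, $w$ covers an interval whose length is proportional to $h$. For large $h$ we can thus make $w$ an integer congruent to $5$ modulo $25$. Then $\lambda^2=2hm3^kw$ is divisible by $5$ but not by $25$, so $\lambda\notin\ZZ$.

There is a symmetric $\{0,\pm1\}$-matrix $Q_w$ with $Q_w^2=wI$: take $Q_1=(1)$ and $Q_{t+1}=\left(\begin{smallmatrix}Q_t&I\\ I&-Q_t\end{smallmatrix}\right)$. Keep $p-1$ parts of the system from Step 2, and take orthogonal copies indexed by the columns of $Q_w$. As the last part, add the vectors
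\[
\pm\sqrt{\lambda/w}\;\rho\otimes e,
\]
where $\rho$ is a row of $Q_w$ and $e$ is one of the $3^kn_1$ real coordinate vectors. These form mutually orthogonal antipodal pairs of squared length $\lambda$. Their inner products with the other parts are $0$ or $\pm\sigma\sqrt{\lambda/w}=\pm1$. We obtain a $(p,\lambda)$-system of density at least
\[
\frac{2+\frac32(p-1)(1-3^{-k})}{1+3/(m-1)}.
\]
This tends to $(3p+1)/2$ as $m,k\to\infty$.
\end{proof}

\section{Global Structure and Centers}\label{sec:structure}

Given a partition of an $L$-code, a \emph{defect} consists of two vectors that have negative inner product and lie in the same part, or have positive inner product and lie in different parts. The \emph{components} of a part are the connected components of the graph of its negative inner products. A component $S$ with Gram matrix $M_S$ is \emph{singular} if $M_S-\alpha J$ is positive semidefinite and singular. Our upper bounds rely on the following result.

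\begin{theorem}[{\cite[Corollary 4.8 and Proposition 5.3]{LSZ25}}]\label{thm:structure}
There is $\Delta=\Delta(L)$ with the following property. After deleting at most $\Delta$ vectors, every $L$-code in $\RR^d$ can be partitioned into possibly empty parts $V_1,\dots,V_p$ so that each vector lies in at most $\Delta$ defects. A part with no singular component has at most $d+O(d/\log\log d)$ vectors.
\end{theorem}

From now on, each code comes with such a partition. Call a part \emph{rich} if it has more than $\Delta$ singular components. The next lemma extends the common midpoint of \cite[Lemma 6.1]{LSZ25} to components of any size.

\begin{lemma}\label{lem:center}
Suppose that $V_i$ has $k_i\ge1$ singular components. There is a vector $a_i$, the \emph{center} of $V_i$, such that:
\begin{enumerate}[(a)]
\item $a_i$ lies in the convex hull of every singular component of $V_i$;
\item $|a_i|^2=\ang{a_i,v}=\alpha$ for all $v\in V_i$;
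\item if $V_i$ is rich, then $\ang{a_i,v}\le-\beta$ for all $v$ in the other parts.
\end{enumerate}
Moreover, $|V_i|\le d-1+k_i$.
\end{lemma}

\begin{proof}
Let $S$ be a singular component. The matrix $M_S-\alpha J$ is irreducible with nonpositive off-diagonal entries. By Perron--Frobenius, its kernel is spanned by a positive vector $\pi$, which we normalize to have sum $1$. Then $a_S=\sum_{v\in S}\pi_vv$ has inner product $\alpha$ with every vector of $S$, and also with every vector of $V_i\setminus S$. Hence $\ang{a_S,a_{S'}}=\alpha$ for all singular components $S,S'$, so all the $a_S$ coincide. This proves (a) and (b). For (c), choose a singular component that forms no defect with $v$.

The vectors $v-a_i$, for $v\in V_i$, lie in $a_i^\perp$ and have Gram matrix $M_{V_i}-\alpha J$. This matrix has one diagonal block for each component, so its nullity is $k_i$.
\end{proof}

Since $k_i\le|V_i|/2$, we see that for large $d$,
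\begin{equation}\label{eq:parts}
|V_i|\le2d\ \text{ always},\qquad |V_i|\le d+o(d)\ \text{ if $V_i$ is not rich}.
\end{equation}
For $v$ in a rich part $V_i$, write $\hat v=(v-a_i)/\sqrt{\alpha+\beta}$. These vectors have squared length $\lambda$, and inside one part their inner products are $0$ or at most $-1$.

\begin{lemma}\label{lem:rich}
Let $\alpha=(p-1)\beta$. If all parts are rich, then $V_1\cup\dots\cup V_p$ is modular, and the vectors $\hat v$ form a $(p,\lambda)$-system in dimension $d-p+1$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:center} gives $\ang{a_i,a_j}\le-\beta$ for $i\ne j$. Thus $|\sum a_i|^2\le p\alpha-p(p-1)\beta=0$. It follows that $\sum a_i=0$ and $\ang{a_i,a_j}=-\beta$. For $v\in V_i$, the $p-1$ numbers $\ang{a_j,v}$ with $j\ne i$ are at most $-\beta$ and sum to $-\alpha$, so they all equal $-\beta$. Hence $\hat v$ is orthogonal to the $(p-1)$-dimensional span of the centers. For $v\in V_i$ and $w\in V_j$ we get $\ang{v,w}=\ang{a_i,a_j}+(\alpha+\beta)\ang{\hat v,\hat w}$, which gives both claims.
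\end{proof}

\section{Rank Bounds Across Parts}\label{sec:rank}

Define the components of a part of a system as for codes. They are mutually orthogonal. Call a component \emph{singular} if it is linearly dependent. By Perron--Frobenius, the dependence is then unique up to scaling and has positive coefficients. A singular component of size two is a \emph{pair} $\{\pm u\}$, and one of size three is a \emph{triangle}. If $\{\pm u\}$ is a pair and $v$ lies in another part, then
\begin{equation}\label{eq:integral}
\ang{u,v}\in\{0,\pm1\}.
\end{equation}
If $U_i\subseteq\RR^D$ has $r_i$ pairs and $s_i$ larger singular components, then
\begin{equation}\label{eq:count}
|U_i|\le D+r_i+s_i\qquad\text{and}\qquad r_i+2s_i\le D.
\end{equation}

\subsection{Two parts}

\begin{proposition}\label{prop:two}
If $\lambda^2\notin\ZZ$, then every $(2,\lambda)$-system has density at most $10/3$.
\end{proposition}

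\begin{proof}
\emph{Case 1: $\lambda$ is not an algebraic integer.} Choose one vector from each pair of $U_1$ and one from each singular component of $U_2$. By \eqref{eq:integral}, their Gram matrix is $\lambda I$ plus an integer matrix, so it is invertible. Thus $r_1+r_2+s_2\le D$, and likewise $r_1+r_2+s_1\le D$. Adding the two inequalities $r_i+2s_i\le D$ gives $3(r_1+r_2+s_1+s_2)\le4D$. Now apply \eqref{eq:count}.

\emph{Case 2: $\lambda$ is an algebraic integer.} Then $\lambda^2$ is irrational. Let $U_i$ have $t_i$ triangles, and let its components other than pairs and triangles span $w_i$ dimensions. Put $f_i=D-r_i-2t_i-w_i\ge0$. Then
\[
|U_i|\le2r_i+3t_i+\tfrac43w_i=\tfrac53D+\tfrac13(r_i-t_i-w_i-5f_i).
\]
By symmetry, it suffices to show that $r_1\le t_2+w_2+2f_2$.

Let $\Phi$ have one column from each pair of $U_1$. Then $\Phi^\tp\Phi=\lambda I$, and $\Phi^\tp v\in\{0,\pm1\}^{r_1}$ for $v\in U_2$. Let $B\subseteq U_2$ be the union of the pairs and the equilateral triangles. Let $F\subseteq\RR^{r_1}$ be the orthogonal complement of $\{\Phi^\tp v:v\in U_2\setminus B\}$. This subspace has a rational basis.

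Consider a triangle of $U_2$ that is not equilateral, with dependence $\pi_1v_1+\pi_2v_2+\pi_3v_3=0$. The positive numbers $\pi_j$ are not all equal. They satisfy the strict triangle inequalities, because the $v_j$ have equal length and no two are parallel. A nonzero vector in $\{0,\pm1\}^3\cap\pi^\perp$ must therefore be $e_j-e_k$ with $\pi_j=\pi_k$, and up to sign there is at most one such vector. So the three vectors $\Phi^\tp v_j$ span at most one dimension. It follows that $\dim F\ge r_1-t_2-w_2$.

For $x\in F$, the squared distance from $\Phi x$ to the span of $U_2$, multiplied by $\lambda$, equals
\[
\lambda^2|x|^2-\sum_{v\in B}c_v\ang{\Phi^\tp v,x}^2,
\]
where $c_v=1/2$ on pairs and $c_v=2/3$ on equilateral triangles. This quadratic form on $F$ has rank at most $f_2$. In a rational basis of $F$, its nullity is the multiplicity of $\lambda^2$ as an eigenvalue of a rational matrix. As $\lambda^2$ is irrational, the nullity is at most $\frac12\dim F$. Hence $\dim F\le2f_2$.
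\end{proof}

\subsection{At least three parts}
To allow for errors, we use the fact that eigenvalues of bounded integer matrices cannot crowd near a point. Results of this kind appear in Thom \cite{Tho08}. We include the classical discriminant argument.

\begin{lemma}\label{lem:crowd}
Given $t\in\RR$, $B\ge1$, and $\varepsilon>0$, there is $\eta>0$ with the following property. Every symmetric integer $n\times n$ matrix of operator norm at most $B$ has at most $\varepsilon n$ eigenvalues, counted with multiplicity, in $[t-\eta,t+\eta]\setminus\{t\}$.
\end{lemma}

\begin{proof}
Suppose an irreducible factor of the characteristic polynomial has degree $k$ and has $j$ roots in this set. We show that $j\le\varepsilon k$. Only finitely many monic integer polynomials of degree less than $2/\varepsilon$ have all their roots in $[-B,B]$. For these, $j=0$ if $\eta$ is small. If $k\ge2/\varepsilon$ and $j>\varepsilon k$, then for $\eta<1/2$ the discriminant has absolute value at most
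\[
(2\eta)^{j(j-1)}(2B)^{k^2}\le\bigl(2B(2\eta)^{\varepsilon^2/2}\bigr)^{k^2}.
\]
For small $\eta$ this is less than $1$, although the discriminant is a nonzero integer.
\end{proof}

In the next statement, the columns of $\Phi$ will come from the pairs of all parts, and those of $\Psi_i$ from the larger singular components of part $i$.

\begin{proposition}[Rank bound]\label{prop:rank}
Fix $q\ge3$ and a positive $\lambda\notin\ZZ$. Let $\Phi$ be a real $D\times r$ matrix whose columns are divided into $q$ classes. For $1\le i\le q$, let $\Psi_i$ be a real $D\times2s_i$ matrix such that the eigenvalues of $\Psi_i^\tp\Psi_i$ lie in $[\lambda/2,3\lambda/2]$. Suppose that
\[
\Phi^\tp\Phi=\lambda I+A+E_0,\qquad \Psi_i^\tp\Phi=S_i+E_i,
\]
where $A$ and $S_i$ are integer matrices, $A$ is symmetric, and the columns of $S_i$ in class $i$ vanish.
\begin{enumerate}[(a)]
\item If $E_0,\dots,E_q$ are zero, then $r+\sum s_i\le(q+1)D/2$.
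\item Along a sequence with $D\to\infty$, suppose that $r=O(D)$, that $A$ and $S_i$ have bounded operator norms, and that the Frobenius norms of $E_0,\dots,E_q$ are $o(\sqrt D)$. Then $r+\sum s_i\le(q+1)D/2+o(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G=\lambda I+A$, $m=\dim\ker G$, $F_i=\ker S_i$, and $F=\bigcap F_i$. The space $F_i$ contains the coordinate vectors of class $i$, so the $F_i$ together span $\RR^r$. Passing to the quotient by $F$ gives
\begin{equation}\label{eq:span}
\sum_i\dim F_i\ge r+(q-1)\dim F.
\end{equation}
We also have
\begin{equation}\label{eq:galois}
\dim F\ge2\dim(F\cap\ker G).
\end{equation}
Indeed, if $m>0$, then $\lambda$ is an algebraic integer and has a real conjugate $\lambda'\ne\lambda$. The spaces $F\cap\ker(\lambda I+A)$ and $F\cap\ker(\lambda'I+A)$ are defined by conjugate linear systems. They have the same dimension and are orthogonal.

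We will prove the three inequalities
\begin{equation}\label{eq:three}
r-m\le D,\qquad 2s_i+\dim F_i-m\le D,\qquad \dim F\ge2m,
\end{equation}
exactly in case (a) and up to $o(D)$ in case (b). With \eqref{eq:span}, the last two give $2\sum s_i\le qD-r-(q-2)m$. Hence
\[
r+\sum s_i\le\frac{qD+r-(q-2)m}{2}\le\frac{(q+1)D}2,
\]
again up to $o(D)$ in case (b).

(a) Here $\ker G=\ker\Phi\subseteq F$. This gives the first inequality, and by \eqref{eq:galois} the third. The space $\Phi F_i$ has dimension $\dim F_i-m$ and is orthogonal to the $2s_i$ independent columns of $\Psi_i$. This gives the second.

(b) Let $\eta>0$ tend to zero so slowly that the squared Frobenius norms of the $E_i$ are $o(\eta^4D)$. There is then a subspace $Z\subseteq\RR^r$ of codimension $o(D)$ on which $|E_ix|\le\eta^2|x|$ for all $0\le i\le q$.

On $Z$ we have $x^\tp Gx\ge-\eta^2|x|^2$, so $G$ has $o(D)$ eigenvalues below $-\eta$. By Lemma~\ref{lem:crowd}, it has $o(D)$ nonzero eigenvalues in $[-\eta,\eta]$. The span $P$ of the eigenvectors with eigenvalue above $\eta$ thus has dimension $r-m-o(D)$. On $P\cap Z$,
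\[
|\Phi x|^2\ge(\eta-\eta^2)|x|^2.
\]
So $\Phi$ is injective there, which gives the first inequality.

Suppose that $x\in P\cap Z\cap F_i$ and that $\Phi x$ lies in the column space of $\Psi_i$. Then
\[
\eta^4|x|^2\ge|\Psi_i^\tp\Phi x|^2\ge\tfrac\lambda2(\eta-\eta^2)|x|^2,
\]
so $x=0$ when $D$ is large. Since $\dim(P\cap Z\cap F_i)\ge\dim F_i-m-o(D)$, the second inequality follows.

Finally, let $H=G+\sum S_i^\tp S_i$. For $x\in Z\cap\ker G$ we have $|\Phi x|\le\eta|x|$. Hence $|S_ix|=O(\eta)|x|$ and $|Hx|=O(\eta)|x|$. Thus $H$ has at least $m-o(D)$ eigenvalues of absolute value $O(\eta)$. Lemma~\ref{lem:crowd}, applied to $H-\lambda I$, gives $\dim\ker H\ge m-o(D)$. The matrix $G$ is positive semidefinite on $P+\ker G$, which has codimension $o(D)$. A vector $x\in\ker H$ in this subspace satisfies $x^\tp Gx+\sum|S_ix|^2=0$, so it lies in $F\cap\ker G$. Now \eqref{eq:galois} gives the third inequality.
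\end{proof}

\begin{corollary}\label{cor:rank}
If $p\ge3$ and $\lambda\notin\ZZ$, then every $(p,\lambda)$-system has density at most $(3p+1)/2$.
\end{corollary}

\begin{proof}
Let $\Phi$ have one column from each pair, with classes given by the parts. Among any three vectors of squared length $\lambda$, some two have inner product at least $-\lambda/2$. From each larger singular component of $U_i$ we may thus choose two vectors with inner product in $[-\lambda/2,0]$. Let these be the columns of $\Psi_i$. By \eqref{eq:integral}, Proposition~\ref{prop:rank}(a) applies. The result follows from \eqref{eq:count}.
\end{proof}

\section{Upper Bounds on Code Size}\label{sec:upper}

The first two results of this section concern a sequence of $L$-codes $C\subseteq\RR^d$ with $d\to\infty$, where $\alpha=(p-1)\beta$. We write $K=\min_i|V_i|$.

\begin{proposition}\label{prop:robust}
Suppose that $\lambda\notin\ZZ$, that $K/d^{1/2}\to\infty$, and that $V_1,\dots,V_q$ are rich, where $q\ge3$. Then $|V_1|+\dots+|V_q|\le(3q+1)d/2+o(d)$.
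\end{proposition}

\begin{proof}
For $i\le q$ and $v$ in a part other than $V_i$, put $\delta_{v,i}=-\beta-\ang{a_i,v}\ge0$. Let $b_j$ be the centroid of $V_j$. Then $|b_j|^2\le\alpha+1/K$, and $\ang{b_j,b_k}\le-\beta+2\Delta/K$ for $j\ne k$. Since $\alpha=(p-1)\beta$,
\[
0\le\Bigl|a_i+\sum_{j\ne i}b_j\Bigr|^2\le O(1/K)-2\sum_{j\ne i}\frac1{|V_j|}\sum_{v\in V_j}\delta_{v,i}.
\]
The sum of all the $\delta_{v,i}$ is therefore $O(d/K)=o(d^{1/2})$. So for some $\varepsilon=o(d^{-1/2})$, all but $o(d)$ vectors have all their $\delta_{v,i}$ at most $\varepsilon$. Ignore the singular components containing an exceptional vector. From the remaining singular components of $V_1,\dots,V_q$, form $\Phi$ and $\Psi_i$ as in Corollary~\ref{cor:rank}, using the vectors $\hat v$. By Lemma~\ref{lem:center},
\begin{equation}\label{eq:total}
|V_1|+\dots+|V_q|\le qd+r+\sum s_i+o(d).
\end{equation}

Let $\{v,v'\}\subseteq V_i$ be a remaining singular component of size two, so that $v+v'=2a_i$. Let $w$ lie in a remaining singular component of $V_j$, where $j\ne i$. Then
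\[
\ang{v,w}+\ang{v',w}=-2\beta-2\delta_{w,i}.
\]
If both terms on the left are at most $-\beta$, then $|\ang{v-a_i,w}|\le\delta_{w,i}$. Otherwise one of them equals $\alpha$, and $|\ang{v-a_i,w}|=\alpha+\beta+\delta_{w,i}$. Also $|\ang{v-a_i,a_j}|=\frac12|\delta_{v,j}-\delta_{v',j}|\le\varepsilon$. Thus $\ang{\hat v,\hat w}$ is within $O(\varepsilon)$ of an element of $\{0,\pm1\}$. That element is nonzero only if $w$ forms a defect with $v$ or $v'$.

Round the entries of $\Phi^\tp\Phi-\lambda I$ and $\Psi_i^\tp\Phi$ to obtain $A$ and $S_i$. Each row and column of these matrices has at most $2\Delta$ nonzero entries, so their norms are bounded. The columns of $S_i$ in class $i$ vanish, and the errors have Frobenius norm $O(\varepsilon d)=o(\sqrt d)$. Proposition~\ref{prop:rank}(b) and \eqref{eq:total} finish the proof.
\end{proof}

For $\lambda<1$ we adapt the third moment argument of Balla \cite{Bal23}. He showed that codes with inner products at most $o(d^{-2/3})$ have at most $2d+o(d)$ vectors.

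\begin{proposition}\label{prop:small}
If $\lambda<1$, then $|C|\le(p-1)d+K+O(1)$. If also $K/d^{2/3}\to\infty$, then $|C|\le2d+o(d)$.
\end{proposition}

\begin{proof}
We first show that there are $O(1)$ defects. Otherwise, since the defects form a graph of bounded degree, there are disjoint defects $vw$ and $v'w'$ with $v,v'\in V_i$ and $w,w'\in V_j$, and with no other defect among the four vectors. Consider $v+w-v'-w'$ if $i=j$, and $v-w-v'+w'$ if $i\ne j$. In both cases the squared length is at most $4(1-2\alpha-\beta)$, which is negative because $\lambda<1$.

After deleting $O(1)$ vectors, we may assume that there are no defects. Each part then has the invertible Gram matrix $(1-\alpha)I+\alpha J$, so $|V_i|\le d$. This proves the first claim.

Let $M$ be the Gram matrix of the union of the parts. Let $T$ have entries $\alpha$ within parts and $-\beta$ between parts. It is positive semidefinite of rank $p-1$. The matrix
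\[
B=I+\frac{T-M}{1-\alpha}
\]
has nonnegative entries and zero diagonal. For $x=\sum_i\mathbf 1_{V_i}/|V_i|$ we have $Tx=0$, so $x^\tp Bx\le|x|^2=O(1/K)$. All entries of $x$ are at least $1/d$, so the entries of $B$ sum to $O(d^2/K)=o(d^{4/3})$. Deleting $o(d)$ indices leaves a principal submatrix $B'$, of order $n$ say, whose largest row sum is $o(d^{1/3})$.

The matrix $B'$ has eigenvalue $1$ with multiplicity at least $n-d-p$. At most $p-1$ of its eigenvalues exceed $1$, and these are $o(d^{1/3})$. The polynomial $\phi(t)=(1+t)^2(2-t)=2+3t-t^3$ is nonnegative for $t\le1$. Since $\operatorname{tr}B'=0$ and $\operatorname{tr}B'^3\ge0$,
\[
4(n-d-p)-o(d)\le\operatorname{tr}\phi(B')\le2n.
\]
Hence $n\le2d+o(d)$.
\end{proof}

\begin{corollary}\label{cor:cases}
Let $\alpha=(p-1)\beta$ with $p\ge3$ and $\lambda\notin\ZZ$. Every sequence of $L$-codes $C\subseteq\RR^d$ with $d\to\infty$ has a subsequence on which one of the following holds:
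\begin{enumerate}[(i)]
\item $|C|\le2(p-1)d+O(d^{1/2})$;
\item $|C|\le(3p+1)d/2+\Delta$ and $|C|\le N_L^{mod}(d)+\Delta$;
\item $|C|\le\max\{p+2,\,3p/2\}\,d+o(d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Pass to a subsequence on which the number $q$ of rich parts is constant, and $K/d^{1/2}$ is bounded or tends to infinity. If it is bounded, then \eqref{eq:parts} gives (i). If $q=p$, then Lemma~\ref{lem:rich} and Corollary~\ref{cor:rank} give (ii). If $q\le2$, then \eqref{eq:parts} gives $|C|\le(p+2)d+o(d)$. In the remaining case, Proposition~\ref{prop:robust} and \eqref{eq:parts} give
\[
|C|\le\Bigl(\frac{3q+1}2+p-q\Bigr)d+o(d)\le\frac{3pd}2+o(d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rate} and~\ref{thm:detail}(c)]
The lower bounds come from Proposition~\ref{prop:second}, Example~\ref{ex:two}, and Lemma~\ref{lem:system}.

For $p\ge5$ we have $(3p+1)/2\le2p-2$ and $\max\{p+2,3p/2\}<2p-2$. By Corollary~\ref{cor:cases}, the quantity $(N_L(d)-2(p-1)d)/d^{1/2}$ cannot tend to infinity along any sequence, so it is bounded above.

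Now let $\lambda<1$. Along any sequence of codes with $(|C|-(p-1)d)/d^{2/3}\to\infty$, Proposition~\ref{prop:small} gives first $K/d^{2/3}\to\infty$ and then $|C|\le2d+o(d)$. For $p\ge4$ this is a contradiction, so $N_L(d)\le(p-1)d+O(d^{2/3})$. For $p\le3$ it shows that $N_L(d)\le2d+o(d)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gap} and~\ref{thm:detail}(a),(b)]
Let $\alpha=\beta$ and $\lambda^2\notin\ZZ$. If both parts of a code are rich, then Lemma~\ref{lem:rich} and Proposition~\ref{prop:two} give $|C|\le10d/3+\Delta$. Otherwise $|C|\le3d+o(d)$ by \eqref{eq:parts}. This proves the upper bound in (a). The lower bound follows from Proposition~\ref{prop:three}, since $\alpha=\beta\le1/5$ means $\lambda\ge2$. Part (b) follows from Corollary~\ref{cor:cases}.

By Propositions~\ref{prop:tenthirds} and~\ref{prop:threefour} and Lemma~\ref{lem:system}, the constants $10/3$, $5$, and $13/2$ cannot be lowered. Theorem~\ref{thm:rate} handles $p\ge5$. The resulting gaps below $2p$ are $2/3$, $1$, $3/2$, and $2$. For a non-tight pair with $\alpha/\beta\notin\ZZ$, the rate is $p$ by \cite[Theorem 1.12(c)]{LSZ25}, so the gap is at least $1$. The optimal constant is therefore $2/3$.
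\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
If $(\alpha,\beta)$ is tight or $\alpha/\beta\notin\ZZ$, the asymptotically optimal codes of \cite[Proposition 3.1]{LSZ25} are modular. In the cases of Theorems~\ref{thm:rate} and~\ref{thm:detail}(c), the rate is attained by the modular codes of Proposition~\ref{prop:second} and Example~\ref{ex:two}.

If $\alpha=3\beta$ and $1<\lambda\notin\ZZ$, then Corollary~\ref{cor:cases} gives $N_L(d)\le\max\{N_L^{mod}(d),6d\}+o(d)$, while $N_L^{mod}(d)\ge6d-O(1)$ by Proposition~\ref{prop:second}. If $\alpha=\beta\le1/5$, then Lemma~\ref{lem:rich} and \eqref{eq:parts} give $N_L(d)\le\max\{N_L^{mod}(d),3d\}+o(d)$, while $N_L^{mod}(d)\ge3d-O(1)$ by Proposition~\ref{prop:three}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:detail}(d)]
Let $C$ be a maximum code. By the lower bound and \eqref{eq:parts}, each part has $2d-O(1)$ vectors, and hence $d-O(1)$ singular components.

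Fix $w\in C\setminus V_i$. Suppose a component of $V_i$ contains $v,v'$ with $\ang{w,v}=\alpha$ and $\ang{w,v'}\le-\beta$. Then the projection of $w$ onto the line spanned by $v-v'$ has length at least $(\alpha+\beta)/2$. Such lines from different components are orthogonal, so this happens for only $O(1)$ components. Some singular component therefore has inner products of a single sign with $w$. It follows that $\ang{w,a_i}=\alpha$ or $\ang{w,a_i}\le-\beta$.

For the $v\in C$ with $\ang{v,a_i}=\alpha$, the vectors $v-a_i$ are nonzero, lie in $a_i^\perp$, and have nonpositive pairwise inner products. There are at most $2(d-1)$ of them \cite{Ran55}. Suppose that $n\ge1$ vectors of $C$ have inner product at most $-\beta$ with every center. Let $\bar w$ be their centroid, and $\bar a$ the centroid of the centers. Then
\[
\beta^2\le\ang{\bar a,\bar w}^2\le|\bar a|^2|\bar w|^2\le\frac{\theta\beta}{p}\Bigl(\alpha+\frac{1-\alpha}n\Bigr).
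\]
Since $p\beta/\theta-\alpha=(\alpha+\beta)(1-\theta)/\theta$, this gives $n\le\nu$. Thus $|C|\le2p(d-1)+\lfloor\nu\rfloor$.
\end{proof}

\end{document}
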